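\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf A permutation criterion and the section problem for the Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Homeo}{\mathrm{Homeo}_+}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\large\bf #1}\par\nobreak\bigskip}
\newcommand{\subsect}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\stat}[2]{\par\bigskip\noindent{\sc #1:}\enskip{\it #2}\par\bigskip}
\newcommand{\pf}{\noindent{\it Proof.}\enskip}
\newcommand{\epf}{\hfill$\Box$\par}

\begin{document}
\maketitle

\noindent{\large\bf Abstract:} By a theorem of Markovic and Saric, the Mapping
Class Group of a closed orientable surface of genus $g\geq 2$ cannot be realized
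by homeomorphisms. We derive this theorem from a single braid relation. Like
Chen and Salter, we start from a symmetry of order six, but we need no result on
generators of mapping class groups. A realization would produce two
homeomorphisms satisfying the braid relation, one of which exchanges two points
that the other one fixes. This is impossible.

\bigskip
\noindent{\bf Mathematics Subject Classification (2020):}\enskip 57K20, 57M60, 37E30

\bigskip
\noindent{\bf Key-words:}\enskip Mapping class group, Dehn twist, braid relation,
periodic homeomorphism, branched covering.

\sect{0. Introduction}

Let $M$ be a closed connected oriented surface of genus $g$ and $\Homeo(M)$ its
group of orientation preserving homeomorphisms. The isotopy classes $[F]$ of these
homeomorphisms form the {\it Mapping Class Group} $\MCG(M)$. A {\it section} of the
projection $\mathcal P:F\mapsto[F]$ is a morphism $\E:\MCG(M)\to\Homeo(M)$ that
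selects a representative in each class. Linear maps provide one on the torus, and
Thurston asked what happens in higher genus (\cite{Kir}, Problem 2.6). Morita
\cite{Mor} ruled out sections by $C^2$ diffeomorphisms in large genus. For
homeomorphisms, the question was answered by Markovic \cite{Mark} when $g\geq 6$,
and by Markovic and Saric \cite{MarkS} in general:

\stat{Theorem A}{For $g\geq 2$, the projection $\mathcal P:\Homeo(M)\to\MCG(M)$
has no section.}

Other arguments are known under regularity assumptions, see Franks--Handel
\cite{FrHa} and Cantat--Cerveau \cite{CanCe}. For homeomorphisms, the existing
proofs follow two methods.

\smallskip
\noindent-\enskip The first one studies the dynamics of the image by $\E$ of a Dehn
twist, by means of shadowing and of upper semi-continuous decompositions. It is
the method of \cite{Mark} and \cite{MarkS}. Le Calvez \cite{L} simplified it with
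a periodicity criterion, and concluded with prime end rotation numbers.

\smallskip
\noindent-\enskip The second one uses an element $R$ of order six and the
centralizers of $R^2$ and $R^3$. Chen \cite{Ch} introduced it for the sphere with
six marked points, and Chen and Salter \cite{ChS} turned it into an elementary
proof of Theorem A. They observe that a section makes the pointed mapping class
group act on the plane, and that both centralizers must fix the unique fixed point
of $R$. The main part of their work is to prove that these centralizers generate
the whole pointed group. For $g\geq3$ this is an induction on subsurfaces, based on
Humphries' generators, with one model for each residue of $g$ modulo $3$ and an
additional one for $g=3$. The case $g=2$ is a separate computation.

\medskip
Our proof belongs to the second method. The element of order six, the cyclic
branched coverings and the use of unique fixed points in the plane all come from
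\cite{Ch} and \cite{ChS}. Our contribution is to remove the generation theorem: if
one follows {\it two} fixed points of $R$ instead of one, then one relation is
enough. (The generation theorem has other consequences in \cite{ChS}, which we do
not recover.)

\medskip
The article is organized as follows. Let $R\in\Homeo(M)$ be periodic, $R\neq\Id$,
and let $X$ be a set of fixed points of $R$. Call $F\in\Homeo(M)$ {\it admissible}
if $F(X)=X$ and if $F$ commutes with some power $R^k\neq\Id$, which may depend on
$F$. Write $\G(R,X)$ for the group generated by the admissible homeomorphisms. In
Section 1 we prove:

\stat{Theorem B}{If $g\geq 2$ and $\mathcal P$ has a section, then any two elements
of $\G(R,X)$ that are isotopic in $M$ induce the same permutation of $X$.}

The isotopy is not required to preserve $X$. In Section 2 we take $R$ of order six
and $X=\{p,q\}$. A Dehn twist $T_d$ along an $R^3$-invariant curve through $p$ and
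$q$ is admissible and exchanges these points. (The exchange of two fixed points of
an involution by a Dehn twist is already used in \cite{L}, Lemma 4.5.) A twist $T_v$
along an $R^2$-invariant curve that avoids $p$ and $q$ is admissible and fixes
them. If $d$ and $v$ cross once, then $T_dT_vT_d$ and $T_vT_dT_v$ are isotopic,
although the first map fixes $p$ and the second one sends $p$ to $q$. In Section 3
we exhibit such curves for every $g\geq 3$, and a substitute for $T_v$ when $g=2$.

\medskip
Besides covering space theory and the Riemann--Hurwitz formula, we use two classical
facts.

\smallskip
\noindent{\bf (K)}\enskip A periodic orientation preserving homeomorphism of the
plane is conjugate to a rotation. So, unless it is the identity, it has exactly one
fixed point (Brouwer, Ker\'ekj\'art\'o, Eilenberg; see \cite{CoKo}).

\smallskip
\noindent{\bf (Br)}\enskip If two simple closed curves meet at exactly one point,
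transversely, then the classes $s$, $t$ of the Dehn twists along them (with the same
handedness) satisfy the {\it braid relation} $sts=tst$ (\cite{FaMarg},
Proposition 3.11).

\smallskip
Throughout, $FG$ stands for $F\circ G$, and $\zeta=\exp(i\pi/3)$.

\sect{1. A permutation criterion}

In this section we prove Theorem B. We suppose that $g\geq2$ and we fix a section
$\E$, together with $R$ and $X$ as above.

\subsect{Lifting the section}

Let $\Pi:\widetilde M\to M$ be the universal covering and $\T$ its group of deck
transformations. Since $g\geq 2$, the surface $\widetilde M$ is a plane and $\T$ has
trivial center. Let $\mathcal L$ be the group of all lifts to $\widetilde M$ of
elements of $\Homeo(M)$.

\stat{Lemma 1.1}{There is a morphism $f\mapsto f^\sharp$ from $\mathcal L$ to
$\mathcal L$, equal to the identity on $\T$, such that $f^\sharp$ lifts $\E([F])$
whenever $f$ lifts $F$.}

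\pf Lift an isotopy from $F$ to $\E([F])$ to an isotopy $(f_s)_{s\in[0,1]}$ with
$f_0=f$, and set $f^\sharp=f_1$. For $\tau\in\T$, the deck transformation
$f_s\tau f_s^{-1}$ depends continuously on $s$, hence is constant. Thus
$$f^\sharp\,\tau\,(f^\sharp)^{-1}=f\,\tau\,f^{-1}\qquad\hbox{for every }\tau\in\T.$$
Two lifts of $\E([F])$ with this property differ by a central element of $\T$, so
they are equal. This characterization of $f^\sharp$ and the fact that $\E$ is a
morphism give $(ff')^\sharp=f^\sharp f'^\sharp$ and $\tau^\sharp=\tau$. \epf

\subsect{Proof of the criterion}

The fixed points of two isotopic periodic maps can be matched through the universal
covering (compare \cite{L}, Proposition 1.6). We construct this matching and show
that it is equivariant.

\stat{Proposition 1.2}{There is an injective map $H:X\to M$ such that
$$\E([F])(H(x))=H(F(x))\qquad\hbox{for all } F\in\G(R,X)\hbox{ and } x\in X.$$}

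\pf For $z\in\Pi^{-1}(X)$, let $r_z$ be the lift of $R$ that fixes $z$. It is
periodic, because a deck transformation with a fixed point is trivial. Hence
$r_z^\sharp$ is periodic too.

Suppose that $R^k\neq\Id$. By {\bf (K)}, $z$ is the only fixed point of $r_z^k$. So,
for $\tau\in\T\setminus\{\Id\}$, the commutator of $r_z^k$ and $\tau$ is a non
trivial element of $\T$. It is unchanged by $\sharp$, which shows that
$(r_z^\sharp)^k\neq\Id$. By {\bf (K)} again, $r_z^\sharp$ has a unique fixed point
$h(z)$, and $h(z)$ is also the unique fixed point of $(r_z^\sharp)^k$ for every $k$
such that $R^k\neq\Id$.

Let $F$ be admissible, commuting with $R^k\neq\Id$, and let $f$ be a lift of $F$.
Then $fr_z^kf^{-1}=r_{f(z)}^k$, since both sides lift $R^k$ and fix $f(z)$. Applying
$\sharp$ and comparing fixed points, we get
$$f^\sharp(h(z))=h(f(z)).$$
In particular $h$ commutes with $\T$, so it induces a map $H:X\to M$. This map
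satisfies the required equality for every admissible $F$, and therefore for every
$F\in\G(R,X)$.

Finally, suppose that $H(x)=H(x')$. As $h$ commutes with $\T$, there are lifts
$z$, $z'$ of $x$, $x'$ such that $h(z)=h(z')$. Write $r_{z'}=\tau r_z$ with
$\tau\in\T$. Then $r_{z'}^\sharp=\tau r_z^\sharp$, so $\tau$ fixes $h(z)$ and is
trivial. Hence $r_z=r_{z'}$, and $z=z'$ by {\bf (K)}. \epf

\bigskip
\noindent{\it Proof of Theorem B.}\enskip If $F,F'\in\G(R,X)$ are isotopic, then
$\E([F])=\E([F'])$, so $H(F(x))=H(F'(x))$ for every $x\in X$. Since $H$ is
injective, $F(x)=F'(x)$. \epf

\sect{2. Symmetric Dehn twists}

Suppose now that $M$ is a Riemann surface of genus $g\geq2$, and that $R$ is a
holomorphic automorphism of order six that fixes two distinct points $p$ and $q$.
Set $X=\{p,q\}$ and choose, by averaging, an $R$-invariant Riemannian metric.

Parametrize a smooth simple closed curve $c$ at constant speed by $\theta\in\R/\Z$,
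and let $\nu(\theta)$ be its left unit normal. For small $\varepsilon>0$, the map
$(\theta,t)\mapsto\exp_{c(\theta)}(\varepsilon t\,\nu(\theta))$ identifies
$\R/\Z\times[-1,1]$ with an annulus around $c$. Define the Dehn twist $T_c$ by
$$T_c(\theta,t)=\Big(\theta+\frac{1+t}2,\ t\Big)$$
on this annulus, and by the identity elsewhere. A change of origin or of orientation
on $c$ changes the coordinates by $(\theta,t)\mapsto(\theta_0+\theta,t)$ or by
$(\theta,t)\mapsto(\theta_0-\theta,-t)$, and both maps commute with the formula
above. So $T_c$ depends only on $c$ and $\varepsilon$.

Only finitely many curves will occur, and we use one small $\varepsilon$ for all of
them and for their images by the powers of $R$. The construction then gives:

\smallskip
\noindent{\bf i)}\enskip $R^kT_cR^{-k}=T_{R^k(c)}$, because $R$ is an orientation
preserving isometry;

\smallskip
\noindent{\bf ii)}\enskip twists along disjoint curves commute, and $T_c$ fixes $p$
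and $q$ if $c$ avoids them;

\smallskip
\noindent{\bf iii)}\enskip $T_c$ moves each point of $c$ along $c$ by half the length
of $c$.

\stat{Proposition 2.1}{Let $d$ be a smooth simple closed curve through $p$ and $q$,
whose two arcs between $p$ and $q$ are exchanged by $R^3$. Suppose that some
$G\in\G(R,X)$ fixes $p$ and $q$, and that $[T_d]$ and $[G]$ satisfy the braid
relation. Then $\mathcal P$ has no section.}

\pf The twist $T_d$ commutes with $R^3$ by {\bf i)}. The two arcs of $d$ have the
same length, so $T_d$ exchanges $p$ and $q$ by {\bf iii)}. Thus $T_d$ is admissible.
The elements $T_dGT_d$ and $GT_dG$ of $\G(R,X)$ are isotopic, but the first one fixes
$p$ and the second one sends $p$ to $q$. We conclude by Theorem B. \epf

\sect{3. Non existence of a section}

Closed orientable surfaces of the same genus are homeomorphic. To prove Theorem A,
it is therefore enough to satisfy the hypotheses of Proposition 2.1 on one surface
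of each genus $g\geq2$.

\subsect{The case of genus at least three}

Write $g=3+2n$ or $g=4+2n$, with $n\geq0$. Set $m=3$ in the first case and $m=1$ in
the second one, and consider the polynomial
$$\varphi(x)=x^{l}\,(x-1)^3\,(x-3)^m\prod_{j=1}^n(x-3-j)^2 .$$
Here $l\in\{1,5\}$ is chosen so that the degree $l+3+m+2n$ is not a multiple of $3$.
This degree is odd, hence prime to $6$. Let $M$ be the compact Riemann surface of the
equation $w^6=\varphi(x)$, and let $R(x,w)=(x,\zeta w)$.

The function $x$ makes $M$ a cyclic branched covering of degree six of the Riemann
sphere, whose group is generated by $R$. Above a zero or a pole of $\varphi$ of order
$\mu$ there are $\gcd(\mu,6)$ points. So there is a single point $p$ above $0$ and a
single point $q$ above $\infty$. It follows that $M$ is connected and that $R$ fixes
$p$ and $q$. The Riemann--Hurwitz formula gives
$$\chi(M)=12-5-5-3-\big(6-\gcd(m,6)\big)-4n=2-2g.$$

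\noindent{\it The curve $d$.}\enskip There is no branch point in the interval
$(-\infty,0)$, so the preimage of $[-\infty,0]$ consists of six arcs from $p$ to $q$,
with disjoint interiors, cyclically permuted by $R$. Choose one of them, $\delta$, and
set $d=\delta\cup R^3(\delta)$. This simple closed curve is smooth. Indeed, in a
coordinate $u$ at $p$ such that $x=u^6$, the arc $\delta$ is a ray and $R^3$ is
$u\mapsto-u$. The same holds at $q$ with $1/x=u^6$.

\medskip
\noindent{\it The curve $v$.}\enskip The circle $|x|=2$ contains no branch point, and
the zeros of $\varphi$ that it surrounds have total multiplicity $l+3\in\{4,8\}$. One
turn along it multiplies $w$ by $\zeta^{l+3}$, which is a primitive cube root of
unity. Its preimage therefore consists of two disjoint smooth simple closed curves $v$
and $v'$, each invariant by $R^2$, and exchanged by $R^3$.

\medskip
The curve $d$ meets $v\cup v'$ at exactly two points, both above $x=-2$, and it does
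so transversely. These points are exchanged by $R^3$, so exactly one of them lies on
$v$. By {\bf (Br)}, the classes $[T_d]$ and $[T_v]$ satisfy the braid relation. By
{\bf i)} and {\bf ii)}, the twist $T_v$ commutes with $R^2$ and fixes $p$ and $q$.
Proposition 2.1 applies with $G=T_v$. \epf

\subsect{The case of genus two}

Let $M$ be the compact Riemann surface of $w^2=1-x^6$. It is a double covering of the
sphere branched at the six points $\zeta^j$, so it has genus two. The automorphism
$R(x,w)=(\zeta x,w)$ has order six and fixes $p=(0,1)$ and $q=(0,-1)$. Consider the
following five simple closed curves, each of which is the preimage of an arc that
joins two branch points:

\smallskip
\noindent-\enskip $d$, above the segment $[-1,1]$, whose ends are $\zeta^0$ and
$\zeta^3$;

\smallskip
\noindent-\enskip $b$, above $\{t\zeta\,:\,t\in\R,\ |t|\geq1\}\cup\{\infty\}$, whose
ends are $\zeta^1$ and $\zeta^4$;

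\smallskip
\noindent-\enskip $c_j$, for $j=0,2,4$, above the short arc of the unit circle from
$\zeta^j$ to $\zeta^{j+1}$.

\smallskip
\noindent The five arcs meet only at common ends. At the point above $\zeta^j$, take a
coordinate $u$ such that $x=\zeta^j\exp(u^2)$. The curves through this point become
distinct straight lines, so all five curves are smooth and their intersections are
transverse. From the list of ends, we see that $c_0$ meets each of $b$ and $d$ exactly
once, and that
$$b\cap c_2=b\cap d=c_4\cap d=\emptyset.$$

The two arcs of $d$ between $p$ and $q$ lie above $[0,1]$ and $[-1,0]$, and $R^3$
exchanges them. The other four curves avoid $p$ and $q$. The curve $b$ is invariant by
$R^3$, while $R^2$ permutes the disjoint curves $c_0$, $c_2$, $c_4$. By {\bf i)} and
{\bf ii)}, both $T_b$ and $A=T_{c_4}T_{c_0}T_{c_2}$ are admissible and fix $p$ and $q$.
So $G=AT_bA^{-1}$ belongs to $\G(R,X)$ and fixes $p$ and $q$.

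It remains to check the braid relation. (Conjugation by such a triple product is also
used in \cite{ChS}, Section 3.) Write $t_c=[T_c]$. Since $t_{c_2}$ commutes with $t_b$,
and $t_{c_0}t_bt_{c_0}^{-1}=t_b^{-1}t_{c_0}t_b$ by {\bf (Br)}, we have
$$[G]=t_{c_4}\,t_{c_0}\,t_b\,t_{c_0}^{-1}\,t_{c_4}^{-1}=s\,t_{c_0}\,s^{-1},
\qquad\hbox{where } s=t_{c_4}t_b^{-1}.$$
The class $s$ commutes with $t_d$, because $d$ is disjoint from $b$ and $c_4$.
Conjugating by $s$ the braid relation between $t_d$ and $t_{c_0}$, we obtain the braid
relation between $t_d$ and $[G]$. Proposition 2.1 applies, and Theorem A is
proved. \epf

\bigskip
\noindent{\bf Remark:}\enskip For $g\geq3$, the argument evaluates $\E$ only on the
subgroup generated by $[R]$, $[T_d]$ and $[T_v]$. So $\mathcal P$ has no section even
over this subgroup, which is generated by an element of order six and two Dehn twists.

\end{document}
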